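\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}

\title{A Constant-Factor Truthful Mechanism for One-Sided Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to match $n$ agents to $n$ items, without payments, when the agents have private cardinal values. Abebe, Cole, Gkatzelis, and Hartline gave a truthful mechanism that approximates every agent's utility in the Nash bargaining solution within a factor of $O(2^{2\sqrt{\log n}})$, and asked whether a constant factor is possible. We show that it is. Our mechanism is truthful and symmetric, and it always outputs a perfect matching. Its approximation factor is $4e+O(1/\sqrt n)$, and less than $30$ for every $n$. For every $\eta>0$, all but $O(1/\eta^2)$ agents obtain the better factor $2e+\eta$. We also prove that, as $n$ grows, no truthful mechanism can achieve a factor below $13e/12$. The main step of the analysis shows that the Nash bargaining solution, which can react sharply to the departure of many agents, is stable under the departure of one random agent.
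\end{abstract}

\section{Introduction}

In the house allocation problem of \citet{HZ79}, $n$ items must be assigned to $n$ agents, one item each, and money cannot be used. Agent $i$ privately knows her value $v_{i,j}\ge 0$ for each item $j$. A mechanism turns the reported values into a lottery over perfect matchings, and it is truthful if lying never raises an agent's expected value. \citet{Zhou90} proved that, with three or more agents, a truthful and symmetric mechanism cannot be Pareto efficient. It is therefore natural to ask how close such a mechanism can come to an outcome that is both fair and efficient.

\citet{ACGH20} made this question precise. Their benchmark is the bargaining solution of \citet{Nash50}, with a uniformly random matching as the disagreement point. A mechanism is a $\beta$-approximation if \emph{each} agent receives at least a $1/\beta$ fraction of her benchmark utility. They showed that mechanisms that see only rankings have $\beta\ge n-1$. They then designed a truthful mechanism, \emph{randomized partial improvement} (RPI), with $\beta=O(2^{2\sqrt{\log n}})$, and left open whether $\beta$ can be a constant. To our knowledge, their bound has not been improved since.

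RPI builds on the \emph{partial allocation} (PA) mechanism of \citet{CGG13}, which obtains truthfulness by withholding part of each agent's allocation. To end up with a perfect matching, RPI applies PA to a random half of the agents and lets the other half absorb what is left over. Its guarantee therefore depends on how much an agent's bargaining utility can fall when other agents leave the market. \citet{ACGH20} showed that the drop can be a factor of $\Omega(2^{\sqrt{\log n}/2})$, so a worst-case bound on it cannot lead to a constant.

\subsection*{Our Results.}

We answer the open question affirmatively. Our \emph{averaged partial improvement} (API) mechanism is truthful and symmetric, and for $n\ge30$ its approximation factor is at most
\[
\frac{4e}{1-3.2/\sqrt n}\;<\;27
\]
(Theorem~\ref{thm:main}). For smaller $n$ the uniformly random matching is an $n$-approximation, so a factor below $30$ is achievable for every $n$. Moreover, API gives all but $40/\eta^2$ agents a $(1-\eta)/(2e)$ fraction of their benchmark utility (Theorem~\ref{thm:most}).

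The mechanism sets aside a single agent, runs PA with outside options on the others, and charges the entire imbalance to the agent who was set aside. Such a residual claimant is a classical device in settings with money \citep{GL79,Faltings05,Moulin09}. In a matching market it appears to be useless, since one agent cannot absorb $\Theta(n)$ items and would have to hold negative amounts of some of them. However, only the \emph{average} over the choice of this agent has to be feasible. After averaging, each agent owes $O(1/n)$ of each item, and she can pay this out of her share of the uniformly random matching. It then remains to understand the departure of one random agent, and we prove that this costs each other agent only a constant factor.

We complement the mechanism with limits on what truthfulness allows. No truthful mechanism has an asymptotic factor below $13e/12>2.94$ (Theorem~\ref{thm:lower}). Thus the factor $e$ that PA attains with partial matchings and no disagreement point is out of reach here. The same construction shows that PA is asymptotically optimal in that easier setting. Finally, one might hope to approximate each agent's \emph{gain} over the disagreement point rather than her utility. We show that no finite factor is possible for this stronger measure (Theorem~\ref{thm:gain}). We do not determine the optimal constant: asymptotically, it lies between $13e/12$ and $4e$.

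\paragraph{Structure.} Sections~\ref{s:prelim} and~\ref{s:benchmark} set up the model and the benchmark, and Section~\ref{s:lower} proves the lower bounds. Section~\ref{s:mechanism} presents the mechanism and derives its guarantee from a stability theorem, which is proved in Section~\ref{s:stability}. Section~\ref{s:related} discusses other related work.

\section{Preliminaries}\label{s:prelim}

Let $N$ be the set of agents and let $v_i\in\mathbb{R}^n_{\ge0}$ be the value vector of agent $i$. By the Birkhoff--von Neumann theorem, the marginals of lotteries over perfect matchings are exactly the doubly stochastic matrices, so we work with these matrices. We write $y_i$ for row $i$ of a matrix $y$, and $u_i(y)=v_i\cdot y_i$ for the utility of agent $i$. A mechanism maps each reported profile $v$ to a doubly stochastic matrix $x(v)$. It is \emph{truthful} if
\[
v_i\cdot x_i(v)\ \ge\ v_i\cdot x_i(w_i,v_{-i})\qquad\text{for all } i,\ v,\ \text{and } w_i .
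\]
It is \emph{symmetric} if permuting the reports permutes the rows in the same way.

Let $\one$ be the all-ones vector and let $U=\one/n$ be the uniform lottery. The \emph{outside option} of agent $i$ is $o_i=v_i\cdot U$, and her \emph{gain} in $y$ is $g_i(y)=u_i(y)-o_i$. Since values are nonnegative,
\begin{equation}\label{eq:floor}
g_i(y)\ge -o_i .
\end{equation}
An agent is \emph{active} if $v_i$ is not a constant vector, and $N^+$ is the set of active agents. An inactive agent has gain $0$ in every outcome. For $S\subseteq N^+$ let
\[
\Pi_S(y)=\prod_{l\in S}\max\{g_l(y),0\},
\]
where an empty product equals $1$. Suppose that $y^*$ maximizes $\Pi_S$ over a convex set $\Y$ and that $\Pi_S(y^*)>0$. Differentiating $\ln\Pi_S$ at $y^*$ gives the usual first-order condition
\begin{equation}\label{eq:foc}
\sum_{l\in S}\frac{g_l(y)}{g_l(y^*)}\le |S|\qquad\text{for all }y\in\Y .
\end{equation}

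\section{The Nash Bargaining Benchmark}\label{s:benchmark}

We use the benchmark of \citet{ACGH20}. Inactive agents are omitted from the product, which they would otherwise make identically zero.

\begin{definition}
A profile is \emph{nondegenerate} if $N^+\neq\emptyset$ and some doubly stochastic matrix has $\Pi_{N^+}>0$. In this case the \emph{Nash bargaining solution} $p^*$ is a doubly stochastic matrix that maximizes $\Pi_{N^+}$. Otherwise $p^*$ is the uniform matrix. We write $u_i^*=u_i(p^*)$ and $g_i^*=g_i(p^*)$.
\end{definition}

The utilities $u_i^*$ are unique because the logarithm is strictly concave. The convention for degenerate profiles loses nothing. Indeed, suppose that some matrix gives everyone a nonnegative gain and gives agent $i$ a positive one. Average it with the uniform matrix to make all entries positive. Then, for each other active agent $l$, move a small multiple of $v_l-o_l\one$ from row $i$ to row $l$. All active agents now gain, so the profile is nondegenerate.

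\begin{definition}
A mechanism is a \emph{$\beta$-approximation} if $u_i(x(v))\ge u_i^*/\beta$ for every profile $v$ and every agent $i$.
\end{definition}

Since $u_i^*\le\max_j v_{i,j}\le n\,o_i$, the uniformly random matching is an $n$-approximation.

\section{Inapproximability by Truthful Mechanisms}\label{s:lower}

Our first lower bound uses large markets with few kinds of agents and items. A \emph{limit market} has a finite set of labels. Each label $\theta$ names both a type of agent and a class of items, and both have mass $\mu_\theta>0$, where $\sum_\theta\mu_\theta=1$. Type $\theta$ has value $v_{\theta,c}\ge0$ for class $c$, with $v_{\theta,\theta}=1$, and its outside option is $o_\theta=\sum_c\mu_cv_{\theta,c}$. An \emph{allocation} is a row-stochastic matrix $X$ with $\sum_\theta\mu_\theta X_{\theta,c}=\mu_c$ for all $c$. We call the market \emph{supported} if $o_\theta<1$ for all $\theta$ and there are prices $t_c$ such that
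\begin{equation}\label{eq:supported}
v_{\theta,c}-1\le(1-o_\theta)(t_c-t_\theta)\qquad\text{for all }\theta,c .
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that truthful $\beta$-approximations exist for infinitely many $n$. Then every supported limit market has an allocation $X$ such that, for all $\theta$ and $\theta'$,
\[
v_\theta\cdot X_\theta\ge v_\theta\cdot X_{\theta'}\qquad\text{and}\qquad v_\theta\cdot X_\theta\ge1/\beta .
\]
\end{lemma}

\begin{proof}
First, the identity allocation maximizes $\sum_\theta\mu_\theta\ln(v_\theta\cdot X_\theta-o_\theta)$. This holds because $\ln r\le r-1$ and \eqref{eq:supported} give
\[
\sum_\theta\mu_\theta\ln\frac{v_\theta\cdot X_\theta-o_\theta}{1-o_\theta}\le\sum_\theta\mu_\theta\,(t\cdot X_\theta-t_\theta)=0 .
\]

Now divide $n$ items into classes of sizes $\mu_cn+O(1)$, and draw the types of the $n$ agents independently from $\mu$. Let $X^n_{\theta,c}$ be the probability that agent $i$ receives an item of class $c$ given that her type is $\theta$, averaged over $i$. The other agents' types are independent of hers, so truthfulness gives $v_\theta\cdot X^n_\theta\ge v_\theta\cdot X^n_{\theta'}$. Feasibility gives $\sum_\theta\mu_\theta X^n_{\theta,c}=\mu_c+O(1/n)$.

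By concavity and symmetry, the benchmark utilities of a realized profile are the optimal utilities of the program above, with the empirical type frequencies and class sizes in place of $\mu$. As these tend to $\mu$, there are feasible allocations that tend to the identity. Hence every limit point of the optimal allocations is optimal for $\mu$, and by strict concavity it gives each type utility $1$. By the law of large numbers, the benchmark utility of an agent of type $\theta$ therefore tends to $1$ in probability. It follows that $v_\theta\cdot X^n_\theta\ge1/\beta-o(1)$. Let $X$ be any limit point of the matrices $X^n$.
\end{proof}

The instance below contains a chain of ever rarer types, each of which slightly prefers the class of the next one. Incentives along the chain force the first type to hold about an $e/\beta$ fraction of its own class. Two further types prevent this fraction from exceeding $12/13$.

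\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] For every $\beta<13e/12$ and all sufficiently large $n$, no truthful mechanism is a $\beta$-approximation.
\item[(b)] For every $\beta<e$, the same conclusion holds even if the mechanism may leave agents unmatched. This remains true if the benchmark is instead the matrix that maximizes $\prod_iu_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an integer $L\ge1$, let $\alpha=1+1/(L+1)$, and let $\nu>0$ be small. The constants in $O(\nu)$ may depend on $L$. The labels are $\tA,\tB,0,1,\dots,L$, with masses
\[
\mu_r=\nu^{r+1}\quad(0\le r\le L),\qquad \mu_\tB=\tfrac12,\qquad \mu_\tA=\tfrac12-\textstyle\sum_r\mu_r .
\]
Every type has value $1$ for its own class. The other values are as follows.
\begin{itemize}
\item Type $r$ has value $\alpha$ for class $r+1$ (if $r<L$), and $0$ for the remaining classes.
\item Type $\tB$ has value $3/4$ for class $0$, and $0$ for the remaining classes.
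\item Type $\tA$ has value $0$ for class $0$, value $1+2\nu/5$ for class $\tB$, and $1$ for the remaining classes.
\end{itemize}
We have $1-o_r=1-O(\nu)$, $1-o_\tB=1/2-3\nu/4$, and $1-o_\tA=4\nu/5$. Set $t_r=r/L$, $t_\tB=1/2$, and $t_\tA=0$. For type $r$, condition \eqref{eq:supported} holds because $1/(L+1)\le(1-o_r)/L$ for small $\nu$ and all prices lie in $[0,1]$. For type $\tB$ and $c\neq\tB$, its left side is at most $-1/4$ and its right side is at least $-1/4$. For type $\tA$, it is an equality at $c=\tB$ and immediate elsewhere. So the market is supported.

Suppose that truthful $\beta$-approximations exist for infinitely many $n$, and take $X$ from Lemma~\ref{lem:limit}. The supply of class $r+1$ gives $X_{r,r+1}\le\nu$. Type $r$ does not envy type $r+1$, so $X_{r,r}+\alpha\nu\ge\alpha X_{r+1,r+1}$. Since $X_{L,L}\ge1/\beta$, we obtain
\begin{equation}\label{eq:chain}
X_{0,0}\ge\alpha^L/\beta-O(\nu).
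\end{equation}

The supply of class $0$ gives $X_{\tB,0}\le2\nu$, and type $\tB$ does not envy type $0$. Hence $X_{\tB,\tB}\ge\frac34X_{0,0}-O(\nu)$. The supply of class $\tB$ gives $X_{\tA,\tB}\le1-X_{\tB,\tB}+O(\nu)$. Because the rows of $X$ sum to $1$, the fact that $\tA$ does not envy $\tB$ reads
\[
1-X_{\tA,0}+\tfrac{2\nu}5X_{\tA,\tB}\ \ge\ 1-X_{\tB,0}+\tfrac{2\nu}5X_{\tB,\tB}.
\]
Therefore $X_{\tB,0}\ge\frac{2\nu}5\big(2X_{\tB,\tB}-1-O(\nu)\big)$. Using the supply of class $0$ once more,
\[
1\ \ge\ X_{0,0}+\frac{X_{\tB,0}}{2\nu}\ \ge\ X_{0,0}+\frac15\Big(\frac32X_{0,0}-1\Big)-O(\nu).
\]
Thus $X_{0,0}\le12/13+O(\nu)$. Combining this with \eqref{eq:chain}, and letting first $\nu\to0$ and then $L\to\infty$, proves (a).

For (b), the proof of Lemma~\ref{lem:limit} applies with the row and supply constraints on the resulting $X$ relaxed to inequalities. This suffices for \eqref{eq:chain}, and $X_{0,0}\le1$ then yields $\beta\ge e$. For the benchmark that maximizes $\prod_iu_i$, replace every $o_\theta$ by $0$. Condition \eqref{eq:supported} then holds with $t_\tB=1/4$ and the other prices unchanged, and the argument is the same.
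\end{proof}

For partial matchings and the benchmark that maximizes $\prod_iu_i$, the PA mechanism is a truthful $e$-approximation \citep{CGG13,ACGH20}. Part (b) shows that this is asymptotically optimal.

Our second lower bound explains why approximation is measured in utilities rather than gains. Its proof is a standard payment argument, in which one direction in the space of lotteries plays the role of money.

\begin{theorem}\label{thm:gain}
Let $n\ge3$ and $c>0$. No truthful mechanism satisfies $g_i(x(v))\ge c\,g_i^*$ for all $v$ and $i$.
\end{theorem}

\begin{proof}
Let $V$ and $W$ be orthonormal vectors orthogonal to $\one$. Agents $2,\dots,n$ have values $2\cdot\one+W$, and agent $1$ has values $2\cdot\one+W+sV$ with $s\in(0,1]$. Starting from the uniform matrix, move $(V-sW/2)/(2n)$ from row $2$ to row $1$. This is feasible, and it gives both agents a gain of $s/(4n)$. So the profile is nondegenerate, and \eqref{eq:foc} gives $g_2^*\ge s/(4n^2)$.

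Suppose that the mechanism exists, and let $x(s)$ be its output. Put $a(s)=V\cdot x_1(s)\in[-1,1]$ and $\pi(s)=-W\cdot x_1(s)$. The total gain of agents $2,\dots,n$ equals $\pi(s)$, so $\pi(s)\ge\kappa s$ for $\kappa=c/(4n^2)$. The gain of agent $1$ is $s\,a(s)-\pi(s)\ge0$, so $\pi(s)\le s$ and $\kappa\le1$. Agent $1$ does not prefer to report $s'=\kappa s/2$, and hence
\[
s\,\big(a(s)-a(s')\big)\ \ge\ \pi(s)-\pi(s')\ \ge\ \kappa s/2 .
\]
Thus $a(\kappa s/2)\le a(s)-\kappa/2$ for every $s$. Iterating this contradicts $a\ge-1$.
\end{proof}

\section{Averaged Partial Improvement}\label{s:mechanism}

For each agent $k$, the mechanism considers the market in which $k$ takes her outside option and her report is ignored. The outcomes of this market form the set
\[
\Y_k=\{y \text{ doubly stochastic}:\ y_k=U\}.
\]
In this market we run the PA mechanism of \citet{CGG13} on the gains, and replace whatever it withholds by the uniform lottery, as in \citet{ACGH20}. This offers each agent $i\ne k$ a change $D_i^k$ to her uniform lottery. These changes need not sum to zero, so we make agent $k$ the counterparty to all of them. We then average over $k$ and scale the changes by roughly one half.

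\begin{definition}
The \emph{averaged partial improvement} (API) mechanism on $n\ge2$ agents computes the following from the reported values.
\begin{enumerate}
\item For each $k\in N$, let $y^k$ maximize $\Pi_{N^+\setminus\{k\}}$ over $\Y_k$. Among the maximizers, which form a compact convex set, choose the one of least Euclidean norm.
\item For each $i\neq k$, set $f_i^k=0$ if $i$ is inactive or $\Pi_{N^+\setminus\{k\}}(y^k)=0$. Otherwise set
\[
f_i^k=\frac{\Pi_{N^+\setminus\{i,k\}}(y^k)}{\max_{y\in\Y_k}\Pi_{N^+\setminus\{i,k\}}(y)}\in(0,1].
\]
\item Let $D_i^k=f_i^k\,(y_i^k-U)$, and return the matrix with rows
\[
x_i=U+\frac1{2(n-1)}\sum_{k\ne i}\big(D_i^k-D_k^i\big).
\]
\end{enumerate}
\end{definition}

The mechanism solves $O(n^2)$ convex programs. As with PA and RPI, exact truthfulness presumes that they are solved exactly.

For a fixed agent $i$, let $\E_k$ denote the average over $k\in N\setminus\{i\}$. Let $G_i^k=v_i\cdot D_i^k$ be her gain from $D_i^k$ when she reports truthfully.

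\begin{theorem}\label{thm:truthful}
API outputs a doubly stochastic matrix, and it is truthful and symmetric. Moreover, $G_i^k\ge0$ and
\begin{equation}\label{eq:half}
u_i(x)\ge\tfrac12\big(o_i+\E_kG_i^k\big).
\end{equation}
If $i$ is active and the denominator below is positive, then
\begin{equation}\label{eq:G}
G_i^k=\frac{\max_{y\in\Y_k}\Pi_{N^+\setminus\{k\}}(y)}{\max_{y\in\Y_k}\Pi_{N^+\setminus\{i,k\}}(y)} .
\end{equation}
\end{theorem}

\begin{proof}
Write $x_i=\frac12(x_i'+x_i'')$, where
\[
x_i'=U+\E_kD_i^k\qquad\text{and}\qquad x_i''=U-\E_kD_k^i .
\]
The entries of each $D_i^k$ sum to zero, so the rows of $x$ sum to $1$. The terms $D_i^k-D_k^i$ cancel when summed over all pairs, so the columns also sum to $1$. Each $U+D_i^k$ is a convex combination of $U$ and $y_i^k$, and hence $x_i'\ge0$. For each item $j$,
\[
\sum_{k\ne i}D^i_{k,j}\le\sum_{k\ne i}y^i_{k,j}=\frac{n-1}n ,
\]
and hence $x_i''\ge0$. This proves feasibility and \eqref{eq:half}. Symmetry is clear from the definition.

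The vector $x_i''$ does not depend on the report of agent $i$. For truthfulness it therefore suffices to show that the truth maximizes $v_i\cdot D_i^k$ for each $k$. The denominator $H$ of \eqref{eq:G} does not depend on her report either. If $i$ is inactive or $H=0$, then $v_i\cdot D_i^k=0$ for every report. Otherwise, any report gives her either $0$ or $g_i(y)\,\Pi_{N^+\setminus\{i,k\}}(y)/H$ for some $y\in\Y_k$, where $g_i$ is her true gain. Both are at most the right side of \eqref{eq:G}, which is nonnegative and is what she obtains by reporting the truth.
\end{proof}

It remains to compare $\E_kG_i^k$ with the gain of agent $i$ in the full market. Section~\ref{s:stability} proves the following.

\begin{theorem}\label{thm:stability}
If $n\ge30$ and the profile is nondegenerate, then every active agent $i$ satisfies
\[
\E_kG_i^k\ \ge\ \frac{1-3.2/\sqrt n}{2e}\,g_i^*-\frac{o_i}2 .
\]
\end{theorem}

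\begin{theorem}\label{thm:main}
For $n\ge30$, API is a $4e/(1-3.2/\sqrt n)$-approximation to the Nash bargaining solution. Consequently, for every $n$ there is a truthful and symmetric mechanism with approximation factor less than $30$.
\end{theorem}

\begin{proof}
If $i$ is inactive or the profile is degenerate, then $u_i^*=o_i$, and \eqref{eq:half} gives $u_i(x)\ge u_i^*/2$. Otherwise, \eqref{eq:half} and Theorem~\ref{thm:stability} give
\[
u_i(x)\ \ge\ \frac{o_i}4+\frac{1-3.2/\sqrt n}{4e}\,g_i^*\ \ge\ \frac{1-3.2/\sqrt n}{4e}\,u_i^* .
\]
The resulting factor is below $27$ for $n\ge30$. For $n<30$, use the uniformly random matching.
\end{proof}

Of the factor $4e$, a factor $e$ comes from PA, a factor $2$ from \eqref{eq:half}, and a factor $2$ from the departure of agent $k$. The last loss can be significant for only a bounded number of agents, as we prove in Section~\ref{s:most}.

\begin{theorem}\label{thm:most}
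For every profile and every $\eta\in(0,1)$, all but at most $40/\eta^2$ agents satisfy $u_i(x)\ge(1-\eta)\,u_i^*/(2e)$ under API.
\end{theorem}

\section{Stability Under a Single Departure}\label{s:stability}

Throughout this section $n\ge30$, the profile is nondegenerate, and $p=p^*$. For an active agent $l$, let $r_l(y)=g_l(y)/g_l^*$. By \eqref{eq:G}, we need an upper bound on one optimum over $\Y_k$ and a lower bound on another. The upper bound comes from the prices of the full market. The lower bound comes from redistributing the bundle of agent $k$.

\subsection{Prices.}

Let $\hat v_l=(v_l-o_l\one)/g_l^*$ if $l$ is active, and $\hat v_l=0$ otherwise. Then $\hat v_l\cdot U=0$ for all $l$, and $\hat v_l\cdot y_l=r_l(y)$ for active $l$. By \eqref{eq:foc}, $p$ maximizes $\sum_l\hat v_l\cdot y_l$ over doubly stochastic matrices. Linear programming duality gives a vector $t$ of item prices and numbers $b_l$ such that
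\[
s_l:=t+b_l\one-\hat v_l\ge0\qquad\text{and}\qquad s_l\cdot p_l=0\qquad\text{for all }l\in N .
\]
After moving a constant from $t$ to the numbers $b_l$, we may assume that $t\cdot\one=0$. Define
\[
h_k=1-t\cdot p_k\qquad\text{and}\qquad\sigma_{l,k}=s_l\cdot p_k .
\]
Thus $\sigma_{l,k}$ is the slack of agent $l$ on the bundle of agent $k$. It is nonnegative, and $\sigma_{k,k}=0$.

\begin{lemma}\label{lem:prices}
For all $k,l\in N$ we have $0\le b_k\le h_k$ and
\begin{equation}\label{eq:sums}
\sum_{k\in N}h_k=n,\qquad\sum_{k\in N}\sigma_{l,k}=n\,b_l,\qquad\hat v_l\cdot p_k=1+b_l-h_k-\sigma_{l,k}.
\end{equation}
Moreover, every $y\in\Y_k$ satisfies
\begin{equation}\label{eq:dual}
\sum_{l\in N^+\setminus\{k\}}\big(r_l(y)-1\big)\le1-h_k .
\end{equation}
\end{lemma}

\begin{proof}
We have $b_l=s_l\cdot U\ge0$. The first two identities in \eqref{eq:sums} follow from $\sum_kp_k=\one$, and the third from the definition of $s_l$. Taking $l=k$ in the third shows that $h_k=b_k$ if $k$ is active and $h_k=b_k+1$ otherwise. In particular, $\sum_lb_l=|N^+|$. For $y\in\Y_k$ the rows other than row $k$ sum to $(n-1)U$, so
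\[
\sum_{l\in N^+\setminus\{k\}}r_l(y)\le\sum_{l\ne k}(t\cdot y_l+b_l)=|N^+|-b_k .
\]
Subtracting $|N^+\setminus\{k\}|$ gives \eqref{eq:dual}, whether or not $k$ is active.
\end{proof}

\subsection{Redistributing One Bundle.}

Fix an active agent $i$. For $k\ne i$, and for $y$ that gives positive gains to the agents in $N^+\setminus\{i,k\}$, let
\[
Q_k(y)=\sum_{l\in N^+\setminus\{i,k\}}\ln r_l(y).
\]
The cost of the departure of $k$ will be expressed through
\[
\Gamma_k=1+\sum_{l\ne i}\ln\frac{n+\sigma_{l,k}}{n+b_l},\qquad
m_k=h_k+\frac1{n-2}\sum_{l\ne i,k}\sigma_{l,k},\qquad
\phi(m)=\frac{m(m+2)}{n-2-m},
\]
where $\phi(m)=\infty$ for $m\ge n-2$. The main term is $\Gamma_k$, and $\phi(m_k)$ is an error term.

\begin{lemma}\label{lem:averages}
We have $\Gamma_k\ge0$, $\E_k\Gamma_k\le n/(n-1)$, and $\E_km_k\le2n/(n-2)$. In addition, $\phi(1.2\sqrt n)\le3$ and
\begin{equation}\label{eq:trunc}
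\E_k\min\{\Gamma_k+\phi(m_k),\,3\}\le1+5.6/\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
Define $\Gamma_i$ by the same formula. For every $k\in N$ we have $\Gamma_k\ge1-\sum_lb_l/n\ge0$. By \eqref{eq:sums} and concavity, $\sum_{k\in N}\ln(n+\sigma_{l,k})\le n\ln(n+b_l)$ for each $l$. Hence $\sum_{k\in N}\Gamma_k\le n$. Also by \eqref{eq:sums},
\[
\sum_{k\ne i}m_k\le n+\frac{n^2}{n-2}=\frac{2n(n-1)}{n-2}.
\]

The inequality $\phi(1.2\sqrt n)\le3$ is equivalent to $6\sqrt n+6\le1.56\,n$, which holds for $n\ge30$. Since $\phi(m)/m$ is nondecreasing, it follows that $\min\{\phi(m),3\}\le2.5\,m/\sqrt n$ for all $m\ge0$. So the left side of \eqref{eq:trunc} is at most
\[
1+\frac1{n-1}+\frac{5n}{(n-2)\sqrt n}\le1+\frac{0.2+5.4}{\sqrt n}. \qedhere
\]
\end{proof}

Sharing the bundle $p_k$ equally among the remaining agents does not work. A single agent who strongly dislikes that bundle could lose her entire gain, and the product of the gains would vanish. We therefore give less of it to agents with larger slack. The weights are chosen so that each new gain has a simple closed form.

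\begin{lemma}\label{lem:reroute}
If $k\ne i$ and $m_k\le n/2-2$, then some $z\in\Y_k$ gives a positive gain to every agent in $N^+\setminus\{k\}$ and satisfies
\[
r_i(z)\ge1-2/n\qquad\text{and}\qquad Q_k(z)\ge1-h_k-\Gamma_k-\phi(m_k).
\]
\end{lemma}

\begin{proof}
Let $T=N\setminus\{i,k\}$ and $a_l=h_k+\sigma_{l,k}\ge0$, so that $m_k$ is the average of $a_l$ over $T$. The sum $\sum_{l\in T}1/(R+a_l)$ is at most $1$ at $R=n-2$. By convexity it is at least $1$ at $R=n-2-m_k$. Choose $R$ between these two values so that the sum equals $1$, and note that $R\ge n/2$. Set
\[
\lambda_l=\frac1{R+a_l}\quad(l\in T),\qquad\lambda_i=0,\qquad\gamma=\frac R{R+1}.
\]
Define $z_k=U$ and
\[
z_l=U+\gamma\big((p_l-U)+\lambda_l(p_k-U)\big)\qquad(l\ne k).
\]
Since $\gamma(1+\lambda_l)\le1$, each $z_l$ is a convex combination of $p_l$, $p_k$, and $U$. Since $\sum_{l\ne k}\lambda_l=1$, we have $\sum_{l\in N}(z_l-U)=\gamma\sum_{l\in N}(p_l-U)=0$. So $z\in\Y_k$, and $r_i(z)=\gamma\ge1-2/n$.

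For $l\in T$, identity \eqref{eq:sums} gives
\[
\gamma\,(1+\lambda_l\,\hat v_l\cdot p_k)=\gamma\,\frac{R+1+b_l}{R+a_l}=\frac{1+b_l/(R+1)}{1+a_l/R}>0 .
\]
The left side equals $r_l(z)$ if $l$ is active, and it equals $\gamma<1$ otherwise. Using also $R+1\le n$, we get
\[
-Q_k(z)\le\sum_{l\in T}\Big(\ln\Big(1+\frac{a_l}R\Big)-\ln\Big(1+\frac{b_l}n\Big)\Big).
\]
We have $a_l/R\ge\sigma_{l,k}/n\ge0$, and $\ln(1+\cdot)$ is $1$-Lipschitz on $[0,\infty)$. Hence
\[
\ln\Big(1+\frac{a_l}R\Big)\le\ln\Big(1+\frac{\sigma_{l,k}}n\Big)+\frac{h_k}n+a_l\,\frac{n-R}{nR}.
\]
Summed over $T$, the last term is at most $m_k(n-R)/R\le\phi(m_k)$. Finally, $\sigma_{k,k}=0$ and $b_k\le h_k$ give
\[
\sum_{l\in T}\ln\frac{n+\sigma_{l,k}}{n+b_l}=\Gamma_k-1+\ln\Big(1+\frac{b_k}n\Big)\le\Gamma_k-1+\frac{h_k}n .
\]
Adding these bounds yields $-Q_k(z)\le\Gamma_k-1+\frac{n-1}nh_k+\phi(m_k)$, which proves the claim.
\end{proof}

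\subsection{The Guarantee for Every Agent.}

The term $h_k$ appears both in \eqref{eq:dual} and in Lemma~\ref{lem:reroute}, and it cancels when the two are combined.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\omega=o_i/g_i^*$, $\gamma_0=1-2/n$, and $\xi_k=\Gamma_k+\phi(m_k)$. We first show that whenever $\xi_k<3$,
\begin{equation}\label{eq:perk}
\frac{G_i^k}{g_i^*}\ \ge\ \frac{\gamma_0}2\,e^{-(1+\xi_k)/2}-\frac\omega2 .
\end{equation}
If $\omega\ge\gamma_0$, the right side is negative and there is nothing to prove. So assume that $\omega<\gamma_0$.

Since $\phi(n/2-2)=n/2-2>3$, we have $m_k\le n/2-2$. Take $z$ from Lemma~\ref{lem:reroute}, and let $y^\circ$ maximize $\Pi_{N^+\setminus\{i,k\}}$ over $\Y_k$. This maximum is positive, as $z$ shows. By \eqref{eq:floor}, $r_i(y^\circ)\ge-\omega$. So $\ln r\le r-1$ and \eqref{eq:dual} give
\[
Q_k(y^\circ)\le1-h_k-\big(r_i(y^\circ)-1\big)\le2-h_k+\omega .
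\]
Therefore $Q_k(y^\circ)-Q_k(z)\le1+\omega+\xi_k$.

Now evaluate the numerator of \eqref{eq:G} at the midpoint $y=(z+y^\circ)/2$. We have $r_i(y)\ge(\gamma_0-\omega)/2$, and $Q_k(y)\ge(Q_k(z)+Q_k(y^\circ))/2$ by concavity. Thus
\[
\frac{G_i^k}{g_i^*}\ \ge\ r_i(y)\,e^{Q_k(y)-Q_k(y^\circ)}\ \ge\ \frac{\gamma_0-\omega}2\,e^{-\omega/2}\,e^{-(1+\xi_k)/2}.
\]
Since $(\gamma_0-\omega)e^{-\omega/2}\ge\gamma_0-3\omega/2$ and $\frac34e^{-1/2}<\frac12$, this proves \eqref{eq:perk}.

Next, $e^{-(1+\xi)/2}\ge(3-\xi)/(2e)$ for all $\xi$, and $G_i^k\ge0$ always. So for \emph{every} $k\ne i$,
\[
\frac{G_i^k}{g_i^*}\ \ge\ \frac{\gamma_0}{2e}\cdot\frac{3-\min\{\xi_k,3\}}2-\frac\omega2 .
\]
Average over $k$ and apply \eqref{eq:trunc}. The theorem follows because $(1-2/n)(1-2.8/\sqrt n)\ge1-3.2/\sqrt n$.
\end{proof}

\subsection{The Guarantee for Most Agents.}\label{s:most}

The same lemmas show that a typical departure changes the gains by a bounded amount \emph{in total}.

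\begin{proof}[Proof of Theorem~\ref{thm:most}]
The claim is trivial if $n<30$. By \eqref{eq:half}, it holds for inactive agents and for degenerate profiles. So fix an active agent $i$ as above, and let $K=\{k\ne i:m_k\le\sqrt n\}$. By Lemma~\ref{lem:averages} and Markov's inequality, $|N\setminus K|\le3\sqrt n$.

Let $k\in K$. Then $\phi(m_k)\le3$ and Lemma~\ref{lem:reroute} applies. By the optimality of $y^k$,
\[
\sum_{l\in N^+\setminus\{k\}}\ln r_l(y^k)\ \ge\ Q_k(z)+\ln r_i(z)\ \ge\ 1-h_k-\Gamma_k-4 .
\]
Subtract this from \eqref{eq:dual}, and let $d_{l,k}=\max\{1-r_l(y^k),0\}$. Since $r-1-\ln r\ge\frac12\max\{1-r,0\}^2$ for all $r>0$, we obtain
\begin{equation}\label{eq:squares}
\sum_{k\in K}\ \sum_{l\in N^+\setminus\{k\}}d_{l,k}^2\ \le\ 2\sum_{k\in K}(\Gamma_k+4)\ \le\ 10n .
\end{equation}

We next adapt the analysis of \citet{CGG13} to gains. Let $k\in K$ and $l\in N^+\setminus\{k\}$, and let $y$ attain the maximum in the denominator of $f_l^k$. By \eqref{eq:foc} for $y^k$ and by \eqref{eq:floor},
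\[
\ln\frac1{f_l^k}\le\sum_{l'\in N^+\setminus\{l,k\}}\Big(\frac{g_{l'}(y)}{g_{l'}(y^k)}-1\Big)\le1-\frac{g_l(y)}{g_l(y^k)}\le1+\frac{o_l}{g_l(y^k)} .
\]
Hence $G_l^k=f_l^k\,g_l(y^k)\ge(g_l(y^k)-o_l)/e$. It follows that
\[
o_l+G_l^k\ \ge\ u_l(y^k)/e\ \ge\ (1-d_{l,k})\,u_l^*/e .
\]
For $k\notin K$ we use only $o_l+G_l^k\ge0$. Then \eqref{eq:half} gives
\[
u_l(x)\ge(1-\epsilon_l)\frac{u_l^*}{2e},\qquad\text{where}\qquad
\epsilon_l=\frac1{n-1}\Big(3\sqrt n+\sum_{k\in K\setminus\{l\}}d_{l,k}\Big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:squares},
\[
\sum_{l\in N^+}\epsilon_l^2\le\frac{18n^2}{(n-1)^2}+\frac{20n}{n-1}\le40 .
\]
So at most $40/\eta^2$ agents have $\epsilon_l>\eta$.
\end{proof}

\section{Further Related Work}\label{s:related}

Several papers approximate efficiency in matching markets without exact truthfulness. \citet{ILWM17} introduced approximate Pareto efficiency, under which no other outcome multiplies every agent's utility by more than a given factor. \citet{GTV25} showed that the probabilistic serial mechanism of \citet{BM01}, which is not truthful, is $(\ln n+1)$-approximately Pareto efficient. They also showed how to compute envy-free outcomes that approach the factor $e^{1/e}$. \citet{TV24} showed that maximizing the product of the utilities is envy-free and incentive compatible up to a factor of $2$. Since $p^*$ is Pareto efficient, Theorem~\ref{thm:main} gives constant-approximate Pareto efficiency together with exact truthfulness. For divisible goods without the matching constraint, \citet{CGG13} proved an asymptotic lower bound of $2$ on the per-agent approximation of the proportionally fair allocation. Theorem~\ref{thm:lower} relies on the matching constraint and does not improve that bound.

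With money, the budget can be balanced by ignoring one agent's report and handing her the surplus \citep{GL79,Faltings05,Moulin09}. \citet{NS19} showed that, in general quasi-linear domains, deterministic neutral mechanisms that are truthful and budget balanced must have such an agent. \citet{ACGH20} noted the resemblance between RPI and these mechanisms and suggested that the connection might go further, and API follows that suggestion. Allocation rules of the form ``uniform share, plus own bonus, minus the average bonus of the others'' also appear in truthful fair division, for example in the maximin-share mechanism of \citet{MTW26}. There an agent's bonus depends only on her own report. In API it depends on nearly the whole market, which is why each trade must omit the report of its counterparty.

\section{Conclusion and Future Work}

Truthfulness costs only a constant factor against the Nash bargaining benchmark, even when every agent must be matched. The best asymptotic constant lies between $13e/12$ and $4e$, and determining it remains open. Theorem~\ref{thm:most} suggests $2e$ as the next target, since only a bounded number of agents fall noticeably short of it.

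Our analysis guarantees each agent half of her outside option, and not all of it. It would be interesting to know whether a constant factor is compatible with full individual rationality, or with envy-freeness.

\end{document}
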